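\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal one weight inequalities for product fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the norm of the $d$-parameter fractional integral from $L^p(w^p)$ to $L^q(w^q)$ depends on the rectangle characteristic $A$ of $w$. For all $d$ and all $1<p<q<\infty$, the exact order of growth is
\[
A^{1+\max\{p'/q,\,q/p'\}}\,(\log eA)^{(d-1)/\min\{p',q\}}.
\]
For $d=2$ this halves the exponent in the one weight theorem of Sawyer and Wang, which had been stated to be optimal. The bound holds for matrix weights too, with a constant independent of the size of the matrices. We also find the exact growth of the weak type norm, and of both norms of the strong fractional maximal operator. In weak type the power itself can depend on $d$.

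We then remove the restriction $\alpha/m=\beta/n$ from the $2$-parameter theorem by passing to mixed norms. We characterize the admissible weights for all exponents in $(1,\infty)$, and show that a condition on single rectangles suffices precisely when $\max\{p_1,p_2\}\le\min\{q_1,q_2\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weighted estimate for a product operator can often be obtained by treating one variable at a time, at the price of one copy of the $1$-parameter constant for each variable. In this way Sawyer and Wang \cite[Theorem 5]{SaWa} proved that
\[
I_{\alpha,\beta}f(x,y)=\iint_{\R^m\times\R^n}|x-x'|^{\alpha-m}|y-y'|^{\beta-n}f(x',y')\,dx'dy'
\]
maps $L^p(w^p)$ to $L^q(w^q)$ exactly when $\frac\alpha m=\frac\beta n=\frac1p-\frac1q$ and the rectangle characteristic $A$ of $w$ is finite. They bounded the norm by $CA^{2+2\max\{p'/q,\,q/p'\}}$. Our improvements of this theorem fall into two parts.

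\begin{enumerate}
\item The first part concerns the constant, in any number $d$ of parameters.
\begin{enumerate}
\item Each additional parameter costs only a power of $\log A$, and we find that power exactly.
\item The same estimate holds for matrix weights of any size.
\item We obtain matching upper and lower bounds for the weak type norm and for the strong fractional maximal operator.
\end{enumerate}
\item The second part concerns the indices. For all $0<\alpha<m$ and $0<\beta<n$ we characterize the weights for which $I_{\alpha,\beta}$ is bounded between mixed norm spaces. We also determine the exponents for which the rectangle characteristic is enough.
\end{enumerate}

The upper bounds combine a halving argument, which uses only $p<q$, with a decay estimate for rectangles that cross each other.

Let $\R^{\mathbf n}=\R^{n_1}\times\dots\times\R^{n_d}$. A \emph{rectangle} is a product of cubes $Q_i\subset\R^{n_i}$, and a \emph{weight} is positive and finite almost everywhere. For $1<p<q<\infty$ put
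\[
\lambda=\frac1q+\frac1{p'},\qquad
\I f(x)=\int_{\R^{\mathbf n}}\prod_{i=1}^d|x_i-y_i|^{-n_i\lambda}f(y)\,dy,\qquad
\M f(x)=\sup_{R\ni x}|R|^{-\lambda}\int_R|f|.
\]
Thus $\I$ is the product fractional integral of orders $\alpha_i=n_i(\frac1p-\frac1q)$. We write $\av f_E$ for the mean of $f$ on $E$, and $\|f\|_{r,E}=\av{|f|^r}_E^{1/r}$. The rectangle characteristic is
\[
A_{p,q}(w)=\sup_R\|w\|_{q,R}\|w^{-1}\|_{p',R}\ \ge1 .
\]
Unless we say otherwise, implied constants depend only on the exponents and the dimensions $n_i$. Finally, $\N=\{0,1,2,\dots\}$.

\section{$1$-parameter theory}

When $d=1$ we write $[u]_{p,q}$ for the characteristic, allowing $p=q$, and $I_\alpha$ for convolution with $|x|^{\alpha-n}$. The next theorem is due to Muckenhoupt and Wheeden \cite{MuWh}. The sharp constant is due to Lacey, Moen, P\'erez and Torres \cite{LMPT}, who also treated the weak type and maximal inequalities.

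\begin{theorem}\label{MW}
If $1<p<q<\infty$ and $\frac\alpha n=\frac1p-\frac1q$, then
\[
\|u\,I_\alpha f\|_q\lesssim[u]_{p,q}^{1+\max\{p'/q,\,q/p'\}}\|uf\|_p .
\]
\end{theorem}

The appendix of \cite{SaWa} recovers this exponent from reverse doubling and the tailed two weight condition of Sawyer and Wheeden \cite{SaWh}. Our argument follows that division of labour. For matrix weights, see Isralowitz and Moen \cite{IsMo}, and Yang, Yuan and Zhang \cite{YYZ} for the sharp $1$-parameter exponent.

In the second part we also use Muckenhoupt's theorem \cite{Mu}: the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(u^p)$, $1<p<\infty$, with a norm controlled by $[u]_{p,p}$.

\section{$d$-parameter theory}

Bu, Chen, Hyt\"onen, Yang and Yuan \cite[Theorem 11.6]{BCHYY} extended the boundedness statement of Sawyer and Wang to $d$ parameters and matrix weights. The closest quantitative results concern the strong maximal operator, which corresponds to $p=q$. Ombrosi and Rey \cite{OmRe} lowered the exponent given by iteration. Lerner \cite{Ler} showed that its $L^2(w)$ norm in the plane can be as large as $[w]_{A_2}\sqrt{\log[w]_{A_2}}$. Our extremal weights are modelled on his.

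A \emph{matrix weight} is a measurable function $W$ on $\R^{\mathbf n}$, with values in the invertible complex matrices of a fixed size, such that $\|W\|^q$ and $\|W^{-1}\|^{p'}$ are locally integrable. Write $W^{-*}=(W^{-1})^*$, and let a dot denote the Hermitian inner product. For bounded sets $E,E'$, let $\tau(E,E')$ be the best constant in
\[
\Big|\int_{E'}F\cdot\int_EG\Big|\le\tau(E,E')\,\|WF\|_p\|W^{-*}G\|_{q'},
\]
and put
\[
A_{p,q}(W)=\sup_R|R|^{-\lambda}\tau(R,R).
\]
For a scalar weight $\tau(E,E')=\|w\|_{L^q(E)}\|w^{-1}\|_{L^{p'}(E')}$, so the two definitions agree. By H\"older's inequality, $A_{p,q}(W)$ is at most the customary matrix characteristic
\[
\sup_R\Big(\frac1{|R|}\int_R\big\|W(x)W^{-1}(\cdot)\big\|_{p',R}^q\,dx\Big)^{1/q}.
\]

The function $\tau$ increases with each of its arguments. If $e=\int_{E'}F$ and $e'=\int_EG$, duality gives
\begin{equation}\label{dual}
\|We\|_{L^q(E)}\le\tau(E,E')\|WF\|_p,\qquad
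\|W^{-*}e'\|_{L^{p'}(E')}\le\tau(E,E')\|W^{-*}G\|_{q'}.
\end{equation}
For any vectors $e,e'$ we have $|e\cdot e'|\le|We|\,|W^{-*}e'|$ pointwise. Hence, for every bounded set $D$,
\begin{equation}\label{holder}
|D|^\lambda|e\cdot e'|\le\|We\|_{L^q(D)}\|W^{-*}e'\|_{L^{p'}(D)}.
\end{equation}
Together these show that $A_{p,q}(W)\ge1$.

A \emph{grid} in $\R^n$ is the image under a similarity of the family of standard dyadic cubes with side lengths in $[2^{-h},2^h]$, for some $h\in\N$. Its largest members are \emph{top cubes} and its smallest are \emph{cells}. Given a grid in each factor, put
\begin{equation}\label{K}
K(x,y)=\sum_{\text{grid rectangles }R}|R|^{-\lambda}\one_R(x)\one_R(y).
\end{equation}
This vanishes unless $x$ and $y$ lie in the same top rectangle. In that case it depends only on the smallest grid rectangle $R(x,y)$ containing both points, and $K(x,y)\lesssim|R(x,y)|^{-\lambda}$. The following standard reduction is proved in the Appendix.

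\begin{lemma}\label{grids}
\textup{(a)} The kernel of $\I$ is a constant multiple of an increasing limit of averages of kernels \eqref{K}.

\textup{(b)} On nonnegative functions, $\I$ and $\M$ are dominated by sums of boundedly many increasing limits of their grid versions. Here the grids are parallel to the axes, the grid version of $\I$ has kernel \eqref{K}, and that of $\M$ uses grid rectangles only.
\end{lemma}

Part (a) involves rotated cubes. Admitting them changes $A_{p,q}(W)$ by at most a dimensional factor, since $\tau$ is monotone. We admit them in Sections \ref{blocks} and \ref{upper}.

\section{Statements of problems and theorems, and simple proofs}

We answer two questions.
\begin{enumerate}
\item What is the exact dependence of the operator norm on $A_{p,q}(w)$?
\item What replaces the one weight theorem when $\frac\alpha m\ne\frac\beta n$?
\end{enumerate}

\subsection{The optimal constant}

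For $t\ge1$ define
\[
\Phi(t)=t^{1+\frac{p'}q}(\log et)^{\frac{d-1}q},\qquad
\Phi^*(t)=t^{1+\frac q{p'}}(\log et)^{\frac{d-1}{p'}},\qquad
\Psi(t)=t^{1+(1-\frac1d)\frac{p'}q}.
\]

\begin{theorem}\label{main}
Let $d\ge1$ and $1<p<q<\infty$. Uniformly in $t\ge1$, with suprema over all weights satisfying $A_{p,q}(w)\le t$,
\begin{align}
\sup_w\|\I\|_{L^p(w^p)\to L^q(w^q)}&\approx\Phi(t)+\Phi^*(t),\label{Is}\\
\sup_w\|\I\|_{L^p(w^p)\to L^{q,\infty}(w^q)}&\approx\Psi(t)+\Phi^*(t),\label{Iw}\\
\sup_w\|\M\|_{L^p(w^p)\to L^q(w^q)}&\approx\Phi(t),\label{Ms}\\
\sup_w\|\M\|_{L^p(w^p)\to L^{q,\infty}(w^q)}&\approx\Psi(t).\label{Mw}
\end{align}
\end{theorem}

The right side of \eqref{Is} is comparable to the expression in the abstract. In particular, the assertion in \cite{SaWa} that the exponent $2+2\max\{p'/q,q/p'\}$ is best possible is incorrect. The product weights proposed there cannot prove it: both the norm and the characteristic factor for such weights, so they obey the $1$-parameter bound.

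\begin{theorem}\label{matrix}
Let $d\ge1$ and $1<p<q<\infty$, and let $W$ be a matrix weight with $A=A_{p,q}(W)<\infty$. For all bounded, compactly supported vector functions $F$,
\[
\|W\I F\|_q\le C\big(\Phi(A)+\Phi^*(A)\big)\|WF\|_p .
\]
The constant $C$ depends only on $p,q,n_1,\dots,n_d$.
\end{theorem}

This is optimal by Theorem \ref{main}. Our constants blow up as $q\downarrow p$, so neither theorem settles the corresponding problem for the strong maximal operator.

\subsection{Unequal orders and mixed norms}

Let $d=2$, $0<\alpha<m$, $0<\beta<n$ and $1<p_1,p_2,q_1,q_2<\infty$. Write $\|f\|_{\vec p}=\big\|\,\|f(x,y)\|_{L^{p_2}_y}\big\|_{L^{p_1}_x}$. Let $N(w)$ be the best constant in
\begin{equation}\label{mixed}
\|w\,I_{\alpha,\beta}f\|_{\vec q}\le N(w)\|wf\|_{\vec p},\qquad f\ge0 .
\end{equation}
For $w=1$ this inequality holds exactly when
\begin{equation}\label{bal}
\frac\alpha m=\frac1{p_1}-\frac1{q_1},\qquad\frac\beta n=\frac1{p_2}-\frac1{q_2};
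\end{equation}
see Sawyer and Shuang \cite[Theorem 1]{SaSh}.

Let $B(w)$ be the best constant in \eqref{mixed} when $I_{\alpha,\beta}$ is replaced by the averaging operators
\begin{equation}\label{avg}
f\mapsto\sum_k|Q|^{\frac\alpha m}|J_k|^{\frac\beta n}\av f_{Q\times J_k}\one_{Q\times J_k}.
\end{equation}
Here $Q$ is any cube in $\R^m$, and $\{J_k\}$ is any finite family of disjoint cubes in $\R^n$. Families with one member give the rectangle characteristic
\[
A(w)=\sup_{Q,J}|Q|^{\frac\alpha m-1}|J|^{\frac\beta n-1}\|w\one_{Q\times J}\|_{\vec q}\,\|w^{-1}\one_{Q\times J}\|_{(p_1',p_2')}.
\]
This is the fractional analogue of a condition introduced by Kurtz \cite{Kur}.

\begin{theorem}\label{mixedthm}
\textup{(a)} $N(w)<\infty$ if and only if $B(w)<\infty$. In that case \eqref{bal} holds.

\textup{(b)} Assume \eqref{bal}. Then $A(w)<\infty$ implies $N(w)<\infty$ for every weight $w$ if and only if
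\begin{equation}\label{overlap}
\max\{p_1,p_2\}\le\min\{q_1,q_2\}.
\end{equation}
\end{theorem}

The equivalence in \cite[Theorem 5]{SaWa} is the case $p_1=p_2$, $q_1=q_2$. We make no claim here about the optimal constant in mixed norms, or about part (a) for $d\ge3$. The failure of the rectangle condition is shown by the following weight.

\begin{example}\label{ex}
Assume \eqref{bal} and $q_1<p_2$. Choose $a,b>0$ with $\frac m{p_2}<a<\frac m{q_1}$ and $ab<\frac n{q_2}$, and put
\[
w_0(x,y)=\max\{1,(|x|+|y|^b)^{-a}\}.
\]
Let $y_k=(4^k,0,\dots,0)$ for $k\ge1$. Let the sequence $(x_k)$ list, for $L=1,2,\dots$ in turn, the centres of the $L^m$ cubes of side $1/L$ that tile $[0,1]^m$. Set $w(x,y)=w_0(x-x_k,y-y_k)$ when $|y-y_k|<1$, and $w=1$ elsewhere. Then $A(w)<\infty$ and $N(w)=\infty$.
\end{example}

Some parts of Theorem \ref{mixedthm} are quick. Each operator \eqref{avg} is pointwise at most $CI_{\alpha,\beta}$, so
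\begin{equation}\label{ABN}
A(w)\le B(w)\lesssim N(w).
\end{equation}
Since $\av w_{Q\times J}\av{w^{-1}}_{Q\times J}\ge1$, H\"older's inequality gives
\[
A(w)\ge|Q|^{\frac\alpha m-\frac1{p_1}+\frac1{q_1}}|J|^{\frac\beta n-\frac1{p_2}+\frac1{q_2}}
\]
for all $Q$ and $J$. So $A(w)<\infty$ forces \eqref{bal}, and then
\begin{equation}\label{Anorm}
A(w)=\sup_{Q,J}\big\|\,\|w\|_{q_2,J}\big\|_{q_1,Q}\ \big\|\,\|w^{-1}\|_{p_2',J}\big\|_{p_1',Q}.
\end{equation}
Write $w_x=w(x,\cdot)$, $w^y=w(\cdot,y)$ and $w_Q(y)=\av{w^y}_Q$.

\begin{lemma}\label{slices}
If $A(w)<\infty$, then $[w_x]_{p_2,q_2}$, $[w^y]_{p_1,q_1}$ and $[w_Q]_{p_2,q_2}$ are at most $A(w)$, for almost all $x$, almost all $y$ and all cubes $Q$.
\end{lemma}

\begin{proof}
Lower the two outer exponents in \eqref{Anorm} to $1$. Shrinking $Q$ to $x$, for a countable dense family of cubes $J$, gives the first bound. Minkowski's inequality and $w_Q^{-1}\le(w^{-1})_Q$ give the third. For the second, lower the inner exponents to $1$ instead, shrink $J$ to $y$, and apply Fatou's lemma.
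\end{proof}

\begin{proposition}\label{easy}
If \eqref{overlap} holds and $A(w)<\infty$, then $N(w)<\infty$.
\end{proposition}

\begin{proof}
Choose $r\in[p_1,q_1]\cap[p_2,q_2]$. By the Riesz composition formula, $I_\beta=cI_{\beta''}I_{\beta'}$, where $\frac{\beta'}n=\frac1{p_2}-\frac1r$, $\frac{\beta''}n=\frac1r-\frac1{q_2}$, and $I_0$ denotes the identity. Both $[w_x]_{p_2,r}$ and $[w_x]_{r,q_2}$ are at most $[w_x]_{p_2,q_2}$. Applying each norm to $w$ times the function, we have the bounded maps
\[
L^{p_1}_xL^{p_2}_y\xrightarrow{I_{\beta'}}L^{p_1}_xL^r_y\hookrightarrow L^r_yL^{p_1}_x\xrightarrow{I_\alpha}L^r_yL^{q_1}_x\hookrightarrow L^{q_1}_xL^r_y\xrightarrow{I_{\beta''}}L^{q_1}_xL^{q_2}_y .
\]
The labelled arrows come from Theorem \ref{MW} and Lemma \ref{slices}. The inclusions are Minkowski's inequality.
\end{proof}

\section{Simple blocks}\label{blocks}

\subsection{A halving lemma}

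Fix a top cube $Q_0$ of a grid in $\R^n$. For $x,y\in Q_0$, let $Q(x,y)$ be the smallest grid cube containing both. For a grid cube $Q\subset Q_0$, let $Q[x]$ be the smallest grid cube containing $Q$ and $x$.

\begin{definition}
A pair $(P,P')$ of unions of cells of $Q_0$ is \emph{simple} if, for some grid cube $Q\subset Q_0$, one of the following holds:
\begin{enumerate}
\item[(S1)] $P'\subset Q$, and $Q(x,y)=Q[x]$ for all $x\in P$, $y\in P'$;
\item[(S2)] $P\subset Q$, and $Q(x,y)=Q[y]$ for all $x\in P$, $y\in P'$.
\end{enumerate}
In $\R^{\mathbf n}$, a \emph{simple block} is a pair $(\prod_iP_i,\prod_iP_i')$ in which each $(P_i,P_i')$ is simple.
\end{definition}

A pair is simple if its members lie in different children of a cube, or if one lies inside a cube and the other outside. Any pair of cells of $Q_0$, equal or not, is simple.

The next lemma combines the centroid decomposition of a tree with the mass-halving idea of Christ and Kiselev \cite{ChKi}.

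\begin{lemma}\label{halving}
Let $1<p<q<\infty$, and let $\mu,\nu$ be finite measures on $\R^{\mathbf n}$. Let $\phi(x,y)$ be integrable, and zero unless $x$ and $y$ lie in the same top rectangle. Put $\Lambda(P,P')=\int_P\int_{P'}\phi\,dy\,dx$. If
\begin{equation}\label{hyp}
|\Lambda(P,P')|\le H\,\nu(P)^{1/q'}\mu(P')^{1/p}
\end{equation}
for all simple blocks, then $\big|\iint\phi\big|\lesssim H\,\nu(\R^{\mathbf n})^{1/q'}\mu(\R^{\mathbf n})^{1/p}$.
\end{lemma}

\begin{proof}
Since $\frac1p+\frac1{q'}>1$, H\"older's inequality lets us sum over top rectangles. So we consider just one.

Suppose first that $d=1$. We will use only that $\Lambda$ is additive in each argument. If $\mu(Q_0)\nu(Q_0)=0$, apply \eqref{hyp} to pairs of cells. Otherwise normalize so that $\mu(Q_0)=\nu(Q_0)=1$. Put
\[
\sigma=\mu+\nu,\qquad\varepsilon=\tfrac1p-\tfrac1q,\qquad C_0=(2^n+1)^2,\qquad C_1=\frac{C_0}{1-2^{-\varepsilon}} .
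\]
We prove by induction on the number of cells in $P$ that
\[
|\Lambda(P,P)|\le C_1H\sigma(P)^{1+\varepsilon}.
\]
If $\sigma(P)=0$, this again follows from pairs of cells. Otherwise let $Q$ be a minimal grid cube with $\sigma(P\cap Q)>\sigma(P)/2$.

If $Q$ has children, partition $P$ into $P\setminus Q$ and the intersections of $P$ with those children. Each part has mass at most $\sigma(P)/2$, and any two different parts form a simple pair. If $Q$ is a cell, use the parts $P\setminus Q$ and $Q$. The first has mass at most $\sigma(P)/2$, and all pairs of parts except $(P\setminus Q,P\setminus Q)$ are simple.

In both cases $P\times P$ is the disjoint union of at most $C_0$ simple pairs and some sets $P_j\times P_j$, where the $P_j$ are disjoint and $\sigma(P_j)\le\sigma(P)/2$. Therefore
\[
|\Lambda(P,P)|\le C_0H\sigma(P)^{1+\varepsilon}+C_1H\sum_j\sigma(P_j)^{1+\varepsilon}\le(C_0+2^{-\varepsilon}C_1)H\sigma(P)^{1+\varepsilon}.
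\]
This closes the induction. Now take $P=Q_0$.

For general $d$, apply this result in the coordinates $i=1,\dots,d$ successively. At step $i$, fix the pair of top cubes in each earlier coordinate and arbitrary simple pairs in the later ones. Use the $i$th marginals of $\nu$ and $\mu$ restricted to these fixed sets. Each step multiplies $H$ by a constant.
\end{proof}

We record the structure of a simple block $(P,P')$. Let $Q_i$ be the cube attached to $(P_i,P_i')$, and let $Q_i^{(j)}$ be its $j$th ancestor. Let $S$ be the set of coordinates where (S1) holds, so that (S2) holds on $S^c$. For $u\in\N^S$ and $v\in\N^{S^c}$ put
\begin{equation}\label{Ruv}
R_{u,v}=\prod_{i\in S}Q_i^{(u_i)}\times\prod_{i\notin S}Q_i^{(v_i)} .
\end{equation}
Partition $P$ into sets $P_u$ by the conditions $Q_i[x_i]=Q_i^{(u_i)}$, $i\in S$. Partition $P'$ into sets $P_v'$ by the conditions $Q_i[y_i]=Q_i^{(v_i)}$, $i\notin S$. Then
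\begin{equation}\label{structure}
P_u\subset R_{u,0},\qquad P_v'\subset R_{0,v},\qquad R(x,y)=R_{u,v}\ \text{ on }P_u\times P_v'.
\end{equation}

\subsection{Decay for crossing rectangles}

Fix $S$ and a matrix weight with $A=A_{p,q}(W)<\infty$. Define
\[
c(u,v)=\sup|R_{u,v}|^{-\lambda}\,\tau(R_{u,0},R_{0,v}).
\]
The supremum is over all families \eqref{Ruv} formed from chains of cubes $Q_i^{(0)}\subset Q_i^{(1)}\subset\cdots$ whose side lengths double at each step. Put $\Pi(u)=\prod_i(1+u_i)$, an empty product being $1$.

\begin{lemma}\label{decay}
For every $k\in\N$,
\[
c(u,v)\le C_kA\min\big\{1,\ A\,\Pi(u)^{-1/p'}\Pi(v)^{-1/q}\big\}^k .
\]
\end{lemma}

\begin{proof}
Both $R_{u,0}$ and $R_{0,v}$ lie in $R_{u,v}$, so $c(u,v)\le A$. Let $b_0=\lfloor v/2\rfloor$, taken coordinatewise, and define
\[
\mathcal A=\{a\in\N^S:u/2\le a\le u\},\qquad\mathcal B=\{b\in\N^{S^c}:b\le b_0\},\qquad c^*=\max_{a\in\mathcal A}c(a,v-b_0).
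\]
We will show that
\begin{equation}\label{rec}
c(u,v)\lesssim A\,\Pi(u)^{-1/p'}\Pi(v)^{-1/q}\,c^* .
\end{equation}
Since $\Pi(a)\approx\Pi(u)$ on $\mathcal A$ and $\Pi(v-b_0)\approx\Pi(v)$, the lemma then follows by induction on $k$.

Fix the chains. Let $e=\int_{R_{0,v}}F$ and $e'=\int_{R_{u,0}}G$, where $\|WF\|_p=\|W^{-*}G\|_{q'}=1$. Define $D_{a,b}$ like $R_{a,b}$, with each $Q_i^{(j)}$ replaced by $Q_i^{(j)}\setminus Q_i^{(j-1)}$ and with $Q_i^{(-1)}=\emptyset$. These sets are disjoint, and $|D_{a,b}|\ge2^{-d}|R_{a,b}|$.

Fix $a\in\mathcal A$. Starting the chains at $R_{0,b_0}$ shows that $\tau(R_{a,b_0},R_{0,v})\le c^*|R_{a,v}|^\lambda$. By \eqref{dual},
\[
\sum_{b\in\mathcal B}\|We\|_{L^q(D_{a,b})}^q\le\|We\|_{L^q(R_{a,b_0})}^q\le\big(c^*|R_{a,v}|^\lambda\big)^q .
\]
Now fix $b\in\mathcal B$. Since $R_{u,0}\subset R_{u,b}$, \eqref{dual} also gives
\[
\sum_{a\in\mathcal A}\|W^{-*}e'\|_{L^{p'}(D_{a,b})}^{p'}\le\|W^{-*}e'\|_{L^{p'}(R_{u,b})}^{p'}\le\big(A|R_{u,b}|^\lambda\big)^{p'} .
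\]
Divide each inequality by its right side and average over $\mathcal A\times\mathcal B$. As $\#\mathcal A\approx\Pi(u)$ and $\#\mathcal B\approx\Pi(v)$, Chebyshev's inequality yields a single pair $(a,b)$ for which both
\[
\|We\|_{L^q(D_{a,b})}\lesssim\Pi(v)^{-1/q}c^*|R_{a,v}|^\lambda
\quad\text{and}\quad
\|W^{-*}e'\|_{L^{p'}(D_{a,b})}\lesssim\Pi(u)^{-1/p'}A|R_{u,b}|^\lambda .
\]
Insert these in \eqref{holder} with $D=D_{a,b}$, and use $|R_{a,v}||R_{u,b}|=|R_{a,b}||R_{u,v}|$. We obtain
\[
|e\cdot e'|\lesssim A\,\Pi(u)^{-1/p'}\Pi(v)^{-1/q}c^*|R_{u,v}|^\lambda,
\]
which is \eqref{rec}.
\end{proof}

\section{Proof of Theorem \ref{matrix} and the upper bounds in Theorem \ref{main}}\label{upper}

Put $r=\min\{p',q\}$ and $s=\max\{p',q\}$. We use Lemma \ref{decay} with a fixed $k\ge2s/r$. The lattice sums that arise are estimated in Lemma \ref{count} of the Appendix.

\subsection{The strong type inequality}

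Let $F$ and $G$ be bounded with compact support, and put
\[
\phi(x,y)=K(x,y)\,F(y)\cdot G(x),\qquad d\mu=|WF|^pdy,\qquad d\nu=|W^{-*}G|^{q'}dx .
\]
On a simple block, \eqref{structure} shows that $K$ is constant on each $P_u\times P_v'$, with value $O(|R_{u,v}|^{-\lambda})$. Hence
\[
|\Lambda(P,P')|\lesssim\sum_{u,v}c(u,v)\,\nu(P_u)^{1/q'}\mu(P_v')^{1/p}\le\|c\|_{\ell^r}\,\nu(P)^{1/q'}\mu(P')^{1/p}.
\]
The last step uses H\"older's inequality and $r'=\max\{p,q'\}$. By Lemmas \ref{decay} and \ref{count},
\[
\|c\|_{\ell^r}^r\lesssim A^r\sum_{j\in\N^d}\min\{1,A^s/\Pi(j)\}^{kr/s}\lesssim A^{r+s}(\log eA)^{d-1}.
\]
Thus $\|c\|_{\ell^r}\lesssim\Phi(A)+\Phi^*(A)$. Lemma \ref{halving}, Lemma \ref{grids}(a) and dominated convergence now give
\[
\Big|\int\I F\cdot G\Big|\lesssim\big(\Phi(A)+\Phi^*(A)\big)\|WF\|_p\|W^{-*}G\|_{q'} .
\]
Take $G=W^*g$, with $g$ bounded and supported in a bounded set on which $W$ is bounded. The supremum over such $g$ proves Theorem \ref{matrix}. The upper bound in \eqref{Is} follows by monotone convergence.

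\subsection{The other three inequalities}

Let $w$ be scalar, $\omega=w^q\,dx$, and $d\mu=(fw)^pdy$, where $f\ge0$ is bounded with compact support. By Lemma \ref{grids}(b) we may work with fixed grids. For $\I$ we use the kernel \eqref{K}. For $\M$ we use $K(x,y)=|R(x)|^{-\lambda}\one_{R(x)}(y)$, where $R(x)\ni x$ is a grid rectangle attaining the maximum at $x$. Put $\theta=p'$ in the first case and $\theta=\infty$ in the second.

On a simple block define $\bar u=\sum_{i\in S}n_iu_i$ and
\[
\xi_u=2^{-\lambda\bar u}\omega(R_{u,0})^{1/q},\qquad
\eta_v=|R_{0,v}|^{-\lambda}\|w^{-1}\|_{L^{p'}(R_{0,v})},\qquad
h=\sum_u2^{-\lambda\bar u}\one_{P_u}.
\]
Then $\xi_u\eta_v\le c(u,v)$. We claim that
\begin{equation}\label{point}
\int_{P'}K(x,y)f(y)\,dy\lesssim h(x)\,\|\eta\|_{\ell^\theta}\,\mu(P')^{1/p},\qquad x\in P .
\end{equation}
For $\I$ this follows from \eqref{structure} and H\"older's inequality. For $\M$, let $x\in P_u$. If $R(x)$ meets $P_v'$, then $R(x)\supset R_{u,v}$. Let $v$ be the coordinatewise maximum of all such indices. Then $R(x)\supset R_{u,v}$ and $R(x)\cap P'\subset R_{0,v}$, and H\"older's inequality gives \eqref{point}.

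The values of $h$ lie in a geometric sequence, so
\[
\|h\|_{L^q(\omega)}^q\le\sum_u\xi_u^q,\qquad
\|h\|_{L^{q,\infty}(\omega)}^q\lesssim\sup_l\sum_{\bar u=l}\xi_u^q .
\]
Apply Lemma \ref{halving} to $\phi=K(x,y)f(y)g(x)w(x)^q$ and $d\nu=g^{q'}d\omega$. For the strong type, let $g\ge0$ be bounded with compact support. For the weak type, let $g$ be the indicator of a bounded set, and use $\int_Eh\,d\omega\lesssim\|h\|_{L^{q,\infty}(\omega)}\omega(E)^{1/q'}$. With $c_\theta(u)=\|c(u,\cdot)\|_{\ell^\theta}$, we find that the $q$th powers of the strong and weak norms are bounded by constant multiples of
\begin{equation}\label{sums}
\max_S\sum_uc_\theta(u)^q\qquad\text{and}\qquad\max_S\sup_l\sum_{\bar u=l}c_\theta(u)^q,
\end{equation}
respectively.

Put $T=A^{p'}$. Lemma \ref{decay} gives $c_\infty(u)^q\lesssim A^q\min\{1,T/\Pi(u)\}^2$. For $\theta=\infty$, Lemma \ref{count} therefore bounds the two quantities in \eqref{sums} by
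\[
A^qT(\log eT)^{d-1}\approx\Phi(A)^q\qquad\text{and}\qquad A^qT^{1-1/d}=\Psi(A)^q .
\]
This proves the upper bounds in \eqref{Ms} and \eqref{Mw}.

It remains to bound the second quantity for $\theta=p'$. If $|S|=d$, there is no sum in $v$ and we again get $\Psi(A)^q$. So let $|S|<d$. Put $L=(T/\Pi(u))^{q/p'}$. Lemma \ref{decay} reads
\[
c(u,v)^{p'}\lesssim A^{p'}\min\{1,L/\Pi(v)\}^{kp'/q}.
\]
Summing in $v$ by Lemma \ref{count}, and writing $\kappa=(q/p')^2$, we get
\[
c_{p'}(u)^q\lesssim A^q\begin{cases}
(T/\Pi(u))^\kappa\big(\log(eT/\Pi(u))\big)^{(d-1)q/p'},&\Pi(u)\le T,\\
(T/\Pi(u))^2,&\Pi(u)>T.
\end{cases}
\]
Let $\rho=1-1/|S|$, with $\rho=0$ if $S$ is empty. Group the indices according to $\Pi(u)\approx2^{-j}T$. Lemma \ref{count} gives
\[
\sum_{\bar u=l}c_{p'}(u)^q\lesssim A^qT^\rho\sum_{0\le j\le\log_2T}2^{j(\kappa-\rho)}(1+j)^{(d-1)q/p'} .
\]
If $\kappa>\rho$, this is $O\big(A^qT^\kappa(\log eT)^{(d-1)q/p'}\big)=O(\Phi^*(A)^q)$. If $\kappa\le\rho$, it is at most $A^qT^\rho$ times a power of $\log eT$. In that case $S$ is not empty and $\rho<1-1/d$, so the bound is $O(\Psi(A)^q)$. This proves the upper bound in \eqref{Iw}.\qed

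\section{Proof of the lower bounds in Theorem \ref{main}}

The weight $w=1$ handles bounded $t$, so let $t$ be large. In Lerner's planar weight \cite{Ler}, each cell carries a fixed fraction of the mass of the rectangle joining it to the origin. We build a continuous $d$-parameter version as a Rubio de Francia series.

Let $h_0=\one_{[0,1]}$ and $h_{j+1}(z)=\frac1z\int_0^zh_j$. Each $h_j$ is nonincreasing and equals $1$ on $[0,1]$, and
\[
h_j(z)=\frac1z\sum_{i<j}\frac{(\log z)^i}{i!},\qquad z>1 .
\]
Write $z_i=|x_i|^{n_i}$ and $\ell_i=\log z_i$. For large $L$ set
\[
U(x)=\sum_{j\ge0}L^{-j}\prod_{i=1}^dh_j(z_i).
\]
Then $1\le U\le2$ on the product $B_0$ of the unit balls.

Suppose $\varphi\ge0$ is radial and nonincreasing on $\R^n$, and $x\ne0$ lies in a cube $Q$. Then $\av\varphi_Q\lesssim\av\varphi_{B(0,|x|)}$. Indeed, if $\operatorname{diam}Q\le|x|/2$, then $\varphi\le\av\varphi_{B(0,|x|/2)}\le2^n\av\varphi_{B(0,|x|)}$ on $Q$. Otherwise $Q$ lies in $B(0,3\operatorname{diam}Q)$, which has comparable volume and contains $B(0,|x|)$.

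Applying this in each factor gives, for almost every $x\in R$,
\[
\av U_R\lesssim\sum_{j\ge0}L^{-j}\prod_ih_{j+1}(z_i)\le L\,U(x).
\]
Consequently
\begin{equation}\label{A1}
A_{p,q}(U^{-1/p'})\lesssim L^{1/p'},\qquad A_{p,q}(U^{1/q})\lesssim L^{1/q}.
\end{equation}

Let $\Omega=\{x:\ \ell_i\ge1\text{ for all }i,\ \prod_i\ell_i\le L/2\}$. On $\Omega$ we have $h_0(z_i)=0$, and $h_j(z_i)\le e\,\ell_i^{j-1}/z_i$ for $j\ge1$. Hence $U\lesssim(L\prod_iz_i)^{-1}$ there. Put $g=(\prod_iz_i)^{-\lambda}$. In polar coordinates $dx=c\prod_iz_i\,d\ell$, so on $\Omega$
\begin{equation}\label{dens}
g^qU^{-q/p'}dx\gtrsim L^{q/p'}d\ell,\qquad g^{p'}U^{-p'/q}dx\gtrsim L^{p'/q}d\ell .
\end{equation}
The $d\ell$ measure of $\Omega$ is comparable to $L(\log L)^{d-1}$.

\emph{The function $\Phi$.} Take $w=U^{-1/p'}$ and $L=ct^{p'}$, with $c$ so small that \eqref{A1} gives $A_{p,q}(w)\le t$. Let $f=\one_{B_0}$. Then $\|wf\|_p\approx1$, and $\I f,\M f\gtrsim g$ on $\Omega$. By \eqref{dens}, both strong norms are at least a constant times
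\[
L^{1/p'}\big(L(\log L)^{d-1}\big)^{1/q}\approx\Phi(t).
\]

\emph{The function $\Psi$.} Keep $w$ and $f$, and put $L_0=(L/2)^{1/d}$. The subset of $\Omega$ defined by
\[
1\le\ell_i\le L_0\ \text{ for all }i,\qquad \frac{dL_0}2\le\sum_i\ell_i\le\frac{dL_0}2+1
\]
has $d\ell$ measure $\gtrsim L_0^{d-1}$. On it $g$ is constant up to a factor $e^\lambda$. So both weak norms are at least a constant times $L^{1/p'}L^{(1-1/d)/q}\approx\Psi(t)$.

\emph{The function $\Phi^*$.} Take $w=U^{1/q}$, $L=ct^q$ and $f=g^{p'-1}w^{-p'}\one_\Omega$. With $Z=\int_\Omega g^{p'}w^{-p'}$, we have $\|wf\|_p=Z^{1/p}$ and $\I f\gtrsim Z$ on $B_0$. By \eqref{dens}, the weak norm of $\I$, and hence its strong norm, is at least a constant times
\[
Z^{1/p'}\gtrsim L^{1/q}\big(L(\log L)^{d-1}\big)^{1/p'}\approx\Phi^*(t).
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{mixedthm} and Example \ref{ex}}

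By \eqref{ABN} and Proposition \ref{easy}, only the case where \eqref{bal} holds and \eqref{overlap} fails remains. Then $q_1<p_2$ or $q_2<p_1$. Replacing $w$ by $w^{-1}$, $p_i$ by $q_i'$ and $q_i$ by $p_i'$ preserves $A$, $B$ and $N$, and exchanges these two cases. So we assume $q_1<p_2$. We must prove that $B(w)<\infty$ implies $N(w)<\infty$, and verify Example \ref{ex}.

\subsection{Theorem \ref{mixedthm}}

Assume $B(w)<\infty$. Constants in this subsection may depend on $B(w)$.

\textbf{Step 1: the inner variable.} We show that for every cube $Q\subset\R^m$ and every $h\ge0$ on $\R^n$,
\begin{equation}\label{inner}
\big\|\one_Q(x)\,w(x,y)\,I_\beta h(y)\big\|_{\vec q}\lesssim|Q|^{1/q_1}\|w_Qh\|_{p_2}.
\end{equation}
We may assume $h$ is bounded with compact support. By Lemma \ref{grids}(b), we may replace $I_\beta h$ by the sum of $|J|^{\beta/n}\av h_J\one_J$ over a grid.

We first make the usual sparse reduction (see \cite{Cru}). Let $\mathcal S$ consist of the top cubes with $\av h_J>0$ and, recursively, of the maximal grid subcubes of each $J\in\mathcal S$ on which the mean of $h$ exceeds $2\av h_J$. Let $E_J$ be $J$ with those subcubes removed. The sets $E_J$ are disjoint unions of cells, and $|E_J|\ge|J|/2$. Summing a geometric series, we see that the grid sum is at most a constant times
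\[
\widetilde h=\sum_{J\in\mathcal S}|J|^{\beta/n}\av h_J\one_J .
\]

By Jensen's inequality and Lemma \ref{slices}, for almost every $x$,
\begin{equation}\label{major}
\av{w_x}_{E_J}\ge\|w_x^{-1}\|_{p_2',E_J}^{-1}\gtrsim\|w_x\|_{q_2,J}.
\end{equation}
In particular, the measure $\omega=w_x^{q_2}dy$ satisfies $\omega(J)\lesssim\omega(E_J)$. The dyadic maximal operator with respect to $\omega$ is bounded on $L^{q_2'}(\omega)$, so
\[
\sum_{J\in\mathcal S}\omega(J)\Big(\frac1{\omega(J)}\int_J|g|\,d\omega\Big)^{q_2'}\lesssim\int|g|^{q_2'}d\omega .
\]
Put $\gamma_J=|J|^{1/p_2}\av h_J$. Duality, \eqref{bal} and \eqref{major} now give
\begin{equation}\label{wolff}
\|w_x\widetilde h\|_{q_2}\lesssim\big\|\big(\gamma_J\|w_x\|_{q_2,J}\big)_J\big\|_{\ell^{q_2}}\lesssim\big\|\big(\gamma_J\av{w_x}_{E_J}\big)_J\big\|_{\ell^{q_2}} .
\end{equation}

Choose a cell $J^*\subset E_J$ for each $J\in\mathcal S$. These cells are disjoint, so we may apply \eqref{avg}, with the family $\{J^*\}$, to
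\[
f(x,y)=\frac{w_Q(y)}{w(x,y)}\sum_{J\in\mathcal S}\gamma_J|J^*|^{-1/p_2}\one_{Q\times J^*}(x,y).
\]
Since $w_Q\,(w^{-1})_Q\ge1$, we have $\av f_{Q\times J^*}\ge\gamma_J|J^*|^{-1/p_2}$. By \eqref{bal} the powers of $|J^*|$ cancel, and we obtain
\[
\Big\|\,\big\|\big(\gamma_J\av{w_x}_{J^*}\big)_J\big\|_{\ell^{q_2}}\Big\|_{L^{q_1}(Q)}\le B(w)\,|Q|^{1/q_1}\Big(\sum_J\gamma_J^{p_2}\av{w_Q^{p_2}}_{J^*}\Big)^{1/p_2}.
\]

Now choose each $J^*$ uniformly at random among the cells of $E_J$, and take expectations. The left side is convex in the means, and the right side is concave. So the inequality remains true with $E_J$ in place of $J^*$ on both sides. The resulting sum on the right satisfies
\[
\sum_J\gamma_J^{p_2}\av{w_Q^{p_2}}_{E_J}\le2\int(Mh)^{p_2}w_Q^{p_2}\lesssim\int(hw_Q)^{p_2},
\]
by Lemma \ref{slices} and Muckenhoupt's theorem. Together with \eqref{wolff}, this proves \eqref{inner}.

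\textbf{Step 2: the outer variable.} Let $f,g\ge0$ be bounded with compact support. Let $K$ be the kernel \eqref{K} of a grid in $\R^m$ parallel to the axes, with $\lambda=1-\alpha/m$. We apply Lemma \ref{halving} with $d=1$, exponents $p_1<q_1$, and
\[
\phi(x,x')=K(x,x')\int(I_\beta f_{x'})\,g_x\,dy,\qquad
d\mu=\|w_xf_x\|_{p_2}^{p_1}dx,\qquad
d\nu=\|w_x^{-1}g_x\|_{q_2'}^{q_1'}dx .
\]
By \eqref{structure}, a simple pair $(P,P')$ splits into products $E\times E'$ indexed by $j\ge0$. On the $j$th product $K\lesssim|Q^{(j)}|^{-\lambda}$. Moreover $E\subset V$ and $E'\subset V'$, where $(V,V')$ is $(Q^{(j)},Q)$ or $(Q,Q^{(j)})$. With $h(y)=\int_{E'}f(x',y)\,dx'$, \eqref{inner} gives
\[
\Lambda(E,E')\lesssim|Q^{(j)}|^{-\lambda}|V|^{1/q_1}\|w_Vh\|_{p_2}\,\nu(P)^{1/q_1'} .
\]
For almost every $y$, H\"older's inequality and Lemma \ref{decay}, applied to the weight $w^y$, give
\begin{align*}
|V|^{1/q_1}w_V(y)h(y)&\le\|w^y\|_{L^{q_1}(V)}\|1/w^y\|_{L^{p_1'}(V')}\|w^yf^y\|_{L^{p_1}(P')}\\
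&\lesssim(1+j)^{-2}|Q^{(j)}|^\lambda\|w^yf^y\|_{L^{p_1}(P')} .
\end{align*}
Since $p_1<p_2$, Minkowski's inequality bounds the $L^{p_2}_y$ norm of the last factor by $\mu(P')^{1/p_1}$. Summing in $j$ proves \eqref{hyp}. Lemmas \ref{halving} and \ref{grids}(b), duality and monotone convergence then give $N(w)<\infty$.\qed

\subsection{Example \ref{ex}}

We first show that $A(w_0)<\infty$. For a rectangle $Q\times J$, put $\rho_1=\sup_Q|x|$ and $\rho_2=\sup_J|y|^b$. If $\rho_1\ge\rho_2$, use $w_0\le1+|x|^{-a}$ and $aq_1<m$. Otherwise use $w_0\le1+|y|^{-ab}$ and $abq_2<n$. In either case
\[
\big\|\,\|w_0\|_{q_2,J}\big\|_{q_1,Q}\lesssim1+\max\{\rho_1,\rho_2\}^{-a}\lesssim\inf_{Q\times J}w_0 .
\]
So the expression in \eqref{Anorm} is bounded for $w_0$.

If $J$ meets at most one of the balls $B(y_k,1)$, then on $Q\times J$ the weight $w$ equals $1$ or a translate of $w_0$. If $J$ meets several, and $k$ is the largest index involved, then $|J|\gtrsim4^{kn}$. For every $x$ we then have
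\[
\|w_x\|_{q_2,J}\le1+k|J|^{-1/q_2}\big\||y|^{-ab}\big\|_{L^{q_2}(B(0,1))}\lesssim1,
\]
while $w^{-1}\le1$. Hence $A(w)<\infty$.

Now fix $L$, and consider the $L^m$ indices $k$ belonging to it. Let $J_k$ be the cube with centre $y_k$ and diameter $L^{-1/b}$, and let $\delta$ be their common volume. Put $f=\sum_k\one_{[2,3]^m\times J_k}$. Since $w=1$ on the support of $f$,
\[
\|wf\|_{\vec p}=(L^m\delta)^{1/p_2}.
\]
Each $x\in[0,1]^m$ is within $C/L$ of one of these points $x_k$. On $\{x\}\times J_k$ we then have $w\gtrsim L^a$ and $I_{\alpha,\beta}f\gtrsim\delta^{\beta/n}$. Therefore
\[
\|wI_{\alpha,\beta}f\|_{\vec q}\gtrsim L^a\delta^{\beta/n+1/q_2}=L^a\delta^{1/p_2}.
\]
Thus $N(w)\gtrsim L^{a-m/p_2}$ for every $L$, and $N(w)=\infty$.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{grids}}

For (a) we average over grids, as in Petermichl \cite{Pet}. In $\R^n$, translate the standard grid by a uniform random point of $[0,2^h)^n$. Dilate it by a factor in $[1,2]$ with density $\frac{dr}{r\log2}$, and apply a random orthogonal map. The expected kernel is
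\[
\frac1{\log2}\int_{2^{-h}}^{2^{h+1}}s^{-n\lambda}\,\psi\Big(\frac{|x-y|}s\Big)\frac{ds}s,
\]
where $\psi(t)$ is the mean of $\prod_j(1-t|\zeta_j|)_+$ over unit vectors $\zeta$. As $h\to\infty$, this increases to $c|x-y|^{-n\lambda}$ with $0<c<\infty$. Now take independent grids in the $d$ factors.

For (b), use in each factor the fact that there are $3^n$ dyadic lattices in $\R^n$ such that every cube lies in a cube of comparable size from one of them; see \cite{Cru}. Each lattice is an increasing union of grids.\qed

\subsection{Lattice points under a hyperbola}

\begin{lemma}\label{count}
Let $s\ge1$ and $T\ge1$. For $u\in\N^s$ let $\bar u=\sum_in_iu_i$, where the $n_i$ are positive integers. Uniformly in $l$,
\[
\#\{u:\Pi(u)\le T\}\lesssim T(\log eT)^{s-1},\qquad
\#\{u:\Pi(u)\le T,\ \bar u=l\}\lesssim T^{1-1/s}.
\]
For $\kappa\ge2$, the same two bounds hold for the sum of $\min\{1,T/\Pi(u)\}^\kappa$ over $\N^s$ and over $\{\bar u=l\}$, respectively. If instead $0<T\le1$, the sum over $\N^s$ is $O(T^\kappa)$.
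\end{lemma}

\begin{proof}
Both counts are clear for $s=1$. The first follows by induction on $s$, summing over one coordinate. For the second, the smallest of the numbers $1+u_i$ is some $j\le T^{1/s}$. Fixing its position and value, and using induction, we bound the count by a constant times
\[
\sum_{1\le j\le T^{1/s}}(T/j)^{1-\frac1{s-1}}\lesssim T^{1-1/s}.
\]
The sums are estimated by splitting $\{\Pi(u)>T\}$ into the ranges $2^jT<\Pi(u)\le2^{j+1}T$. The last assertion follows from $\sum_u\Pi(u)^{-2}<\infty$.
\end{proof}

\end{document}
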